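# Undamped oscillations of black hole spin at a collapse threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gundlach argued in 1997 that the angular momentum of a black hole formed near the collapse threshold should follow $\vec L\simeq{\rm Re}[(\vec A+i\vec B)(p-p_*)^{\mu+i\omega}]$. The argument assumes a critical solution with a suitable spectrum, and in the example he gave, $\omega$ later turned out to vanish. We prove the law, with $\omega\neq0$, for a class of exact solutions describing cold collisionless radiation in 3+1 dimensions. Like Gundlach we work to first order in the rotation, but we assume nothing about the evolution. The mass exponent is $\gamma=1$, and $\mu=2$, $\omega=\sqrt{2/3}$. Since $\mu=2\gamma$, the spin $\vec L/M^2$ does not decay. It circles a fixed ellipse, and in axisymmetry it reverses infinitely often. For an instantaneous flash of radiation we obtain the amplitude and phase in closed form.

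## Introduction

Let $p$ label a family of initial data that form a black hole for $p>p_*$. At a type II threshold the mass vanishes as $M\simeq C(p-p_*)^\gamma$ [1]. Gundlach [2] added slow rotation as a linear perturbation of a self-similar critical solution. If the leading odd-parity $l=1$ modes form a complex conjugate pair, he found that

$$\vec L\simeq{\rm Re}\big[(\vec A+i\vec B)(p-p_*)^{\mu+i\omega}\big],\tag{1}$$

so that the spin axis keeps turning as $p\to p_*$.

His example, the $P=\rho/3$ fluid, does not behave in this way. The relevant mode is real, giving $\mu=5\gamma/2$ and $\omega=0$ [3], in agreement with simulations [4]. For the scalar field, second-order perturbation theory predicts a power law with fine structure [5]. Dias, Gundlach, Santos and Way [6] have recently observed sign changes of the angular momentum numerically in 4+1 vacuum collapse. These come from real negative Floquet multipliers, so their period is locked to the echoing of the critical solution. In all three cases the dimensionless spin decays at the threshold, and the analysis relies on a critical solution found numerically. We know of no proof of (1), and of no model in which a complex pair of dipole modes has been shown to govern $\vec L$.

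Here we supply both. Our matter is the massless version of the dynamical Einstein cluster [7]. Harada, Mahajan and collaborators [8] showed that the massive cluster has an exactly solvable threshold in spherical symmetry, and our background adapts their idea. The static cluster of photons at $r=3m$, which acts as our critical solution, is also known [9]. What is new is the rotation. Frame dragging pushes prograde and retrograde particles in opposite radial directions, and their separation produces frame dragging of the opposite sign. The result is a gravitomagnetic plasma oscillation, whose phase is frozen into the black hole.

The result has the following limits.

- As in [2], we linearize in the rotation before letting $p\to p_*$. We do not estimate nonlinear corrections or study other nonspherical perturbations.
- The data are cold and have a sharp inner edge. We make no claim about smooth distribution functions, for which simulations indicate type I behavior [10].
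- Of the two classes of data below, one is solved globally on both sides of the threshold. The other is solved globally for $p\ge p_*$, and up to the first shell crossing for $p<p_*$.

## Notation and exact solution

We use geometric units. The matter consists of massless particles on null geodesics, arranged in spherical shells. A shell is labeled by the Misner-Sharp mass $m\in(0,m_1]$ that it encloses. Its particles share one impact parameter $b(m)$, and their orbits are uniformly distributed in orientation. We set

$$z(m)=3\sqrt3\,m/b(m).$$

Let $U(y,z)$ solve the light-bending equation

$$U''=U^2-U,\qquad U(0)=0,\quad U'(0)=z/\sqrt3,\tag{2}$$

where a prime denotes $\partial/\partial y$. Its first integral is

$$3U'^2+3U^2-2U^3=z^2.\tag{3}$$

Given functions $z(m)>0$ and $s_0(m)$, put $y=s-s_0(m)$ and

$$g=r^2\left(-ds^2+w^2dm^2+d\Omega^2\right),\qquad r=\frac{3m}{U},\qquad w=\frac{\sqrt3\,W}{zm},\tag{4}$$

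where

$$W\equiv U-m\,\partial_mU|_s=U+\sigma U'+\varepsilon V,\tag{5}$$

$$V\equiv\partial_zU,\qquad \sigma\equiv m\,\partial_ms_0,\qquad \varepsilon\equiv-m\,\partial_mz.$$

The metric is regular where $0<U<\infty$ and $W>0$. A zero of $W$ is a shell crossing. The lines of constant $m$ are geodesics of $\hat g=-ds^2+w^2dm^2$, so they lift to null geodesics of $g$, with $s$ the angle swept out in the orbital plane.

To verify the Einstein equations, let $u=1/r$, $\bar g=u^2g$, $n=w^{-1}\partial_m$ and $D=U^2/3W$. Then $n(u)=-1/b$, and (3) becomes

$$|du|^2_{\bar g}=u^2-2mu^3.$$

This confirms that $m$ is the Misner-Sharp mass. Differentiating this identity along $n$, and using (2), we find the $\bar g$-Hessian

$$u_{;ss}=(U-1)u,\qquad u_{;sn}=0,\qquad u_{;nn}=(1-U+D)u.$$

Equation (2) also gives $W''=(2U-1)W-U^2$, so the Ricci tensor of $\hat g$ is $(2U-1-3D)\hat g$. Inserting these in

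$$R_{\mu\nu}=\bar R_{\mu\nu}+2u^{-1}u_{;\mu\nu}+\left(u^{-1}\bar\Box u-3u^{-2}|du|^2_{\bar g}\right)\bar g_{\mu\nu},$$

we obtain $R_{\mu\nu}dx^\mu dx^\nu=D(2ds^2+d\Omega^2)$. The source therefore has density $\rho=b/(4\pi r^4w)$, tangential pressure $\rho/2$ and no radial pressure. This is the stress-energy of our particles, provided the magnitudes $\ell$ of the angular momenta in a shell $dm$ add up to $b\,dm$.

The shell $m$ leaves past null infinity, $y=0$, at an advanced time whose differential is $b\,ds_0$. We consider two classes of data.

- A **flash** has $\sigma\equiv0$, so that all the radiation is sent in at one instant.
- A **pulse** has $\sigma$ smooth and positive on $[0,m_1]$.

The outer boundary $m=m_1$ has induced metric $r^2(-ds^2+d\Omega^2)$, and its extrinsic curvature is $1/b$ times that metric. The surface ruled by the same orbits in the Schwarzschild spacetime of mass $m_1$ has the same two forms, so we attach that spacetime outside.

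At the inner edge we use mass-area coordinates [11]. Let $f=1-2m/r$ and $Q=(1-fb^2/r^2)^{1/2}$. On the way in, $s=s_0+b\int_0^{1/r}du/Q$, and the radial part of (4) is

$$-f\vartheta^2+2\vartheta\,dr,\qquad \vartheta=H\,dm-\frac{b^2\,dr}{r^2Q(1+Q)},\qquad H=b\,\partial_ms|_r .$$

Let $\beta=3\sqrt3/z(0)$. As $m\to0$ we have $H=m^k[H_0+O(m)]$, where $(k,H_0)=(0,\beta\sigma(0))$ for a pulse and $(1,\beta^2/r)$ for a flash. Label the ingoing rays $\vartheta=0$ by the value $\bar m$ of $m$ at a fixed radius $r_0$, and let $v=\bar m^{k+1}$. Along these rays $m=\bar m(r/r_0)^{k/2}[1+O(\bar m)]$. Hence $\vartheta=e^\psi dv$, with $\psi$ smooth in $(\bar m,r)$ and independent of $r$ at $\bar m=0$.

The metric thus continues to flat space for $v<0$, with $m$, $\psi$ and $\psi_{,r}$ continuous. The only $v$-derivatives in its Einstein tensor are $m_{,v}$ and $\psi_{,rv}$, which enter linearly, so there is no surface layer. The energy flux at the edge is bounded for a pulse, and integrable ($\propto v^{-1/2}$) for a flash. As in the Roberts solution [12], the edge focuses at a single point whose past is flat and near which the curvature is unbounded. We call this point the vertex. It is present on both sides of the threshold.

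## Mass scaling

Consider a family of flashes or of pulses in which $z$ and $\sigma$ are smooth in $(m,p)$, with

$$\partial_mz<0,\qquad z(0,p_*)=1,\qquad z_1\equiv\partial_pz(0,p_*)>0,\qquad 3\sigma<\frac{\min_m|\partial_mz|}{\max_m|\partial_mz|}.\tag{6}$$

We take $p$ close to $p_*$. The inequalities are open conditions. An example is $z=p-m/2m_1$, with $\sigma=0$ or $\sigma=1/4$.

By (3), a shell with $z>1$ falls to $r=0$, and a shell with $z=1$ approaches $r=3m$. A shell with $z<1$ turns around at some $U<1$ and returns to infinity at a finite value $y=\Theta(z)$.

We first exclude shell crossings. Differentiating (3) with respect to $z$ gives $U'V'-U''V=z/3$. On the way in, therefore,

$$V=\frac z3\,U'\int_0^y\frac{dy_1}{U'(y_1)^2}>0,\tag{7}$$

and so $W\ge U>0$. On the way out, put $\bar y=\Theta-y$. Differentiating $U(y,z)=U(\bar y,z)$ gives

$$W=U(\bar y)+(\varepsilon\,\Theta_{,z}-\sigma)\,U'(\bar y)+\varepsilon V(\bar y).\tag{8}$$

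This is positive if $\varepsilon\Theta_{,z}\ge\sigma$.

To bound $\Theta_{,z}$, let $G(h)$ be the inverse of $h=U\sqrt{3-2U}$ on $[0,1]$. Then (3) gives

$$\Theta=2\sqrt3\int_0^{\pi/2}G_{,h}(z\sin\alpha)\,d\alpha .$$

Using $1-h^2=(1-U)^2(1+2U)$, we have

$$G_{,hh}=\frac{2-U}{9(1-U)^3}=\frac{(2-U)(1+2U)^{3/2}}{9(1-h^2)^{3/2}}\ge\frac{2}{9(1-h^2)^{3/2}}.$$

It follows that

$$\Theta_{,z}\ge\frac{4\sqrt3}{9}\int_0^{\pi/2}\frac{\sin\alpha\,d\alpha}{(1-z^2\sin^2\alpha)^{3/2}}=\frac{4\sqrt3}{9(1-z^2)}>\frac1{3(1-z)}.\tag{9}$$

Flashes therefore have no shell crossings for any $p$. For $p\ge p_*$ we have $1-z\le m\max|\partial_mz|$ and $\varepsilon\ge m\min|\partial_mz|$. By (6) and (9), pulses then have none either.

For $p\le p_*$ every shell has $z<1$, so $2m/r<2/3$ and no sphere is trapped. For a flash with $p\le p_*$, and for a pulse with $p=p_*$, all the matter escapes. For a pulse with $p<p_*$ the innermost shells cross on their way out, and we do not continue the solution beyond that.

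For $p>p_*$ there is a unique marginal shell $m=M$, defined by $z(M,p)=1$. Hence

$$M=C(p-p_*)+O[(p-p_*)^2],\qquad C=z_1/|\partial_mz(0,p_*)|.\tag{10}$$

We now show that $M$ is the final mass of a black hole. Outgoing radial rays obey $ds=w\,dm$. In the region $m\le M$, (3) gives $U+U'\ge z/\sqrt3$, so along such a ray

$$m\frac{dy}{dm}=\frac{\sqrt3\,W}{z}-\sigma\ge(1-\sigma)\frac{\sqrt3\,U}{z}>0.\tag{11}$$

Traced backwards, $y$ vanishes at least as fast as a positive power of $m$. The middle expression in (11) is $y+O(y^2+my)$, so $y/m$ and $r$ tend to positive limits. Every outgoing ray thus comes from the flat core, and none from the vertex.

Traced forwards, a ray that stays in $m<M$ has bounded $r$, by (11). A ray that reaches $m=M$ escapes. Indeed, the shells beyond $M$ reach infinity at finite $s$, so the ray either reaches infinity among them or enters the Schwarzschild region at $r>3m_1$.

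The event horizon is the boundary between these two kinds of rays. On it $U\le3/2$, because by the Raychaudhuri equation an escaping ray meets no trapped sphere. For any fixed $s$, the ray from $(s,m)$ reaches the marginal shell if $m$ is close enough to $M$. Hence $m\uparrow M$ and $s\to\infty$ along the horizon. Finally, along the horizon

$$\frac{d\ln r}{ds}=\frac{U(1-2U/3)}{U'+z/\sqrt3}\ge0 .$$

As $r$ is bounded, $U\to3/2$ and $r\to2M$. Thus (10) is the mass scaling law, with $\gamma=1$.

## Angular momentum as a perturbation

By linearity it suffices to consider rotation about one axis. Up to gauge, the general odd-parity $l=1$ metric perturbation about that axis replaces $d\varphi$ in (4) by $d\varphi+\mathcal A$, where $\mathcal A$ is a one-form in the $(s,m)$ plane [13]. We define $J(s,m)$ by

$$d\mathcal A(n,\partial_s)=6J/r^2 .\tag{12}$$

This is the Komar angular momentum of the sphere. For the slowly rotating Kerr metric, $\mathcal A=-2Jr^{-3}dt$. The linearized Einstein equations in this sector reduce to a Gauss law [13]: $J$ equals the sum of the axial angular momenta $\ell_3$ of the particles inside the sphere. There is no integration constant, because the core is regular.

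In the perturbed metric, null geodesics have the Hamiltonian constraint

$$\hat g^{AB}(p_A-\ell_3\mathcal A_A)(p_B-\ell_3\mathcal A_B)+\ell^2=0,$$

where $\ell$ and $\ell_3$ are conserved. Each photon therefore moves in the $(s,m)$ plane like a massive particle in the electric field (12), with charge-to-mass ratio $q=\ell_3/\ell$.

Within a shell, a particle is specified by its position and its tangential direction of motion. Up to a factor, $q$ is the only function of these variables with the symmetry of our perturbation. In the background it is uniformly distributed on $[-1,1]$, so $\langle q\rangle=0$ and $\langle q^2\rangle=1/3$.

The general matter perturbation in this sector thus reweights the particles by a factor $1+q\chi(m)$, and displaces them from $m$ to $m+q\eta(s,m)$. Because $\langle q\rangle=0$, the spherical part of the stress-energy is unchanged. The equation of motion and the Gauss law become

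$$(w^2\eta')'=\frac{6wJ}{r^2},\qquad J=\frac13\int_0^m b\chi\,dm-\frac b3\,\eta .\tag{13}$$

The integral does not depend on $s$. Eliminating $\eta$, we obtain on each shell

$$(W^2J')'+\omega^2U^2W\,J=0,\qquad \omega\equiv\sqrt{2/3}.\tag{14}$$

This equation is exact at first order in the rotation, and holds for each component of $\vec J$.

Consider first $z=1$ and $U=W=1$. Then (4) is the static self-similar cluster $r=3m$. Its spherical perturbations grow as $e^s$, by (2), while its dipole perturbations oscillate as $e^{\pm i\omega s}$, by (14). The oscillation explains our result, but we shall not assume that any solution approaches this cluster.

We prescribe the rotation at past null infinity by

$$\vec J=m^2\vec a(m,p),\qquad \vec J\,'=m^2\vec d(m,p)\qquad\text{at }y=0,\tag{15}$$

with $\vec a$ and $\vec d$ smooth. The factor $m^2$ corresponds to a finite polarization $\chi(0)$, and makes $\vec J$ vanish at the inner edge. For a pulse, $\vec d$ gives prograde and retrograde particles slightly different impact parameters. For a flash, $W$ vanishes at $y=0$, and finiteness of $\vec J$ forces $\vec d=0$.

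In both cases (14) and (15) are equivalent to

$$J(y)=J(0)+\Pi(0)\int_0^y\frac{dy_1}{W^2}-\omega^2\int_0^y\frac{dy_1}{W^2}\int_0^{y_1}U^2WJ\,dy_2,\tag{16}$$

where $\Pi\equiv W^2J'$, and the second term is absent for a flash. This Volterra equation has a locally bounded kernel. Its solution is therefore unique and depends continuously on $m$.

The angular momentum $\vec L$ of the final black hole is the limit of $\vec J$ along the event horizon. We claim that it can be computed on the marginal shell:

$$\vec L=\lim_{y\to\infty}\vec J\,\big|_{m=M}.\tag{17}$$

To see this, fix $p>p_*$. On the marginal shell $U\to1$, and $V\to\infty$ by (7). We can therefore choose $y_1\ge1$ such that $U>5/8$ and $V'>0$ at $y_1$, uniformly for all $m\le M$ close to $M$. Beyond $y_1$ we have $V''=(2U-1)V\ge V/4$. So $V$ increases and exceeds a fixed multiple of $e^{y/2}$.

As long as $U\le3/2$, both $U$ and $U'$ are bounded, so $W/V$ lies between two positive constants. Integrating (14) then gives

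$$|J'(y)|\le{\rm const}\cdot y\,e^{-y/2}\Big(1+\sup_{[y_1,y]}|J|\Big).$$

By Gronwall's inequality $J$ is bounded and $J'=O(ye^{-y/2})$, uniformly in $m$. On the horizon, $U\le3/2$, $y\to\infty$ and $m\uparrow M$. Together with continuity in $m$ at fixed $y$, this proves (17).

## Angular momentum scaling

From now on we work on the marginal shell. There

$$\varepsilon=z_1(p-p_*)+O[(p-p_*)^2],\tag{18}$$

and $\sigma$, $\vec a$, $\vec d$ differ by $O(\varepsilon)$ from their values $\sigma_*$, $\vec a_*$, $\vec d_*$ at $(m,p)=(0,p_*)$. We write $J$ for one component of $\vec J/M^2$. The orbit is

$$U=1-\tfrac32\,{\rm sech}^2(x/2),\qquad x=y+x_0,\qquad e^{x_0}=2+\sqrt3 .\tag{19}$$

Hence $U'=6e^{-x}+O(e^{-2x})$, and (7) gives $V=e^x/36+O(1)$. Therefore

$$W=1+\zeta+O(e^{-x}+\varepsilon),\qquad \zeta\equiv\varepsilon e^x/36 .\tag{20}$$

We split the evolution at $x_c=-\frac12\ln\varepsilon$, and use the following consequence of Gronwall's inequality. Suppose that a linear system has a uniformly bounded forward propagator. If we add to its coefficient matrix a term whose norm has integral $\delta$, the propagator stays bounded, and for $\delta\le1$ it changes by $O(\delta)$, uniformly in time.

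*Before $x_c$.* Let $J_*$ solve (14) with $W$ replaced by $W_*=U+\sigma_*U'$, and with data $a_*$, $d_*$. Both $U$ and $W_*$ are $1+O(e^{-x})$. The system

$$J'=\Pi/W^2,\qquad \Pi'=-\omega^2U^2WJ$$

is then an integrable perturbation of a harmonic oscillator. So there is a complex number $\mathcal C$ such that

$$(J_*,\Pi_*)={\rm Re}\big[\mathcal C\,(1,i\omega)\,e^{i\omega x}\big]+O(e^{-x}).\tag{21}$$

The Wronskian $J_1\Pi_2-J_2\Pi_1$ of two solutions is constant. For pulses, the map $(a_*,d_*)\mapsto\mathcal C$ is therefore a real-linear isomorphism from $\mathbb R^2$ to $\mathbb C$. For flashes we compute $\mathcal C$ in (29) below.

Next, $W/W_*=1+O(\varepsilon e^x)$ uniformly for $y>0$. For a flash this uses the fact that $V/U$ is bounded near $y=0$. By (16), $(J,\Pi)$ and $(J_*,\Pi_*)$ differ by $O(\varepsilon)$ at $y=1$. From there to $x_c$, the two coefficient matrices differ by $O(\varepsilon e^x)$, whose integral is $O(\sqrt\varepsilon)$. Since also $e^{-x_c}=\sqrt\varepsilon$, we conclude that

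$$(J,\Pi)={\rm Re}\big[\mathcal C\,(1,i\omega)\,e^{i\omega x_c}\big]+O(\sqrt\varepsilon)\qquad\text{at }x=x_c.\tag{22}$$

*After $x_c$.* As $\varepsilon/(1+\zeta)\le36e^{-x}$, Eq. (20) gives $W=(1+\zeta)[1+O(e^{-x})]$. In terms of $P=\Pi/(1+\zeta)^2$, Eq. (14) becomes

$$J'=P,\qquad P'=-\frac{2\zeta}{1+\zeta}P-\frac{\omega^2}{1+\zeta}J,\tag{23}$$

up to terms $O(e^{-x})$ in the coefficients. These terms have integral $O(\sqrt\varepsilon)$.

For $\zeta\le1$, the system (23) is an $O(\zeta)$ perturbation of the harmonic oscillator. For $\zeta\ge1$, it is an $O(1/\zeta)$ perturbation of $J'=P$, $P'=-2P$. Both perturbations are integrable in $x$. The forward propagator of (23) is therefore bounded independently of $\varepsilon$, and the neglected terms change $J$ by $O(\sqrt\varepsilon)$ for all $x\ge x_c$.

With $\theta=\zeta\,d/d\zeta$, Eq. (23) reads $(\theta^2+\omega^2)J+\zeta\,\theta(\theta+2)J=0$. It is solved by

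$$j=\zeta^{i\omega}\,{}_2F_1(i\omega,\,2+i\omega;\,1+2i\omega;\,-\zeta).$$

For small $\zeta$ we have $(j,j')=(1,i\omega)\zeta^{i\omega}+O(\zeta)$. For $\zeta\to\infty$, the standard connection formula [14] gives

$$j\to T\equiv\frac{\Gamma(1+2i\omega)}{\Gamma(1+i\omega)\,\Gamma(2+i\omega)},\qquad |T|^2=\frac{\tanh\pi\omega}{\pi\omega(1+\omega^2)}\neq0 .\tag{24}$$

We match to (22), using $e^{i\omega x}=(36/\varepsilon)^{i\omega}\zeta^{i\omega}$ and $\zeta(x_c)=\sqrt\varepsilon/36$. Restoring the vector notation, (17) gives

$$\vec L/M^2={\rm Re}\big[\vec{\mathcal C}\,T\,(36/\varepsilon)^{i\omega}\big]+O(\sqrt\varepsilon).\tag{25}$$

With (10) and (18), we arrive at the central result of the paper. **For every family of flashes or pulses obeying (6), and all rotation data (15), the final black hole has, to first order in the rotation,**

$$\boxed{\;\vec L={\rm Re}\Big[(\vec A+i\vec B)\,(p-p_*)^{\,2+i\sqrt{2/3}}\Big]+O\big[(p-p_*)^{5/2}\big],\;}\tag{26}$$

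**where $\vec A-i\vec B=C^2\,T\,(36/z_1)^{i\omega}\,\vec{\mathcal C}$.**

The exponents do not depend on the family. For pulses, $(\vec a_*,\vec d_*)\mapsto(\vec A,\vec B)$ is an isomorphism, so all values of the six constants in (1) occur. In particular, if $\vec a_*$ and $\vec d_*$ are linearly independent, then $\vec L/M^2$ approaches a nondegenerate ellipse and goes around it infinitely often.

The damped version of the law, with $\mu>2\gamma$ as in [2], also occurs. If the data (15) carry an extra factor $m^N$, then $\vec L$ is multiplied by $M^N$. This gives $\mu=2+N$ with the same $\omega$.

The mechanism differs from that of [2] in one respect. Here each shell has its own growing mode, and $s$ is an orbital angle rather than the logarithm of scale. The power of $p-p_*$ comes from the position of the marginal shell. The logarithmic phase comes from the angle $\ln(1/\varepsilon)+O(1)$ through which that shell orbits before its neighbors leave it.

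## The axisymmetric case

If $\vec a$ and $\vec d$ point along a fixed axis, and $(a_*,d_*)\neq0$, then

$$L/M^2=A_0\cos\Big[\sqrt{2/3}\,\ln(p-p_*)+c\Big]+O(\sqrt{p-p_*}),\qquad A_0\neq0 .\tag{27}$$

The spin reverses each time $p-p_*$ decreases by a factor $e^{\pi\sqrt{3/2}}\approx47$. This happens even if $\chi>0$ everywhere, so that every shell comes in rotating in the same sense.

There is no conflict with the conservation of $\ell_3$. A particle is captured if $m+q\eta<M$ at late times, so the hole can select retrograde particles and let prograde ones escape. In a perfect fluid, by contrast, $J$ is constant along the background flow lines at this order [3].

The selection effect gives an independent check on the sign and coefficient in (14). Take a very dilute marginal shell, $\varepsilon\gg1$, with $\eta=0$ and $J=J_0$ initially. Then $W\simeq\varepsilon V$, and $(U'/V)'=-1/(3V^2)$. To first order in $1/\varepsilon$, Eq. (16) gives

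$$J(\infty)-J_0=-\frac{2J_0}{3\varepsilon}\int_0^\infty 3U^2U'\,dy=-\frac{2J_0}{3\varepsilon}.$$

By (13), $\eta\to2J_0/(b\varepsilon)$. The capture condition becomes $b<3\sqrt3M-2qJ_0/M$. This is the known condition for photon capture by a slowly rotating Kerr black hole [15].

## Closed form for a flash

For a flash, the one remaining constant can be computed. Here $W_*=U$, and by (14) and (19) the function $X=UJ_*$ obeys

$$X''+\Big[\omega^2+\tfrac12\,{\rm sech}^2(x/2)\Big]X=0,\qquad X(x_0)=0,\quad X'(x_0)=a_*/\sqrt3 .\tag{28}$$

This is the reflectionless Pöschl-Teller equation. It has the solution

$$X_+=e^{i\omega x}\left[\tanh(x/2)-2i\omega\right],\qquad {\rm Im}(X_+'\overline{X_+})=\omega(1+4\omega^2).$$

Hence

$$X=\frac{a_*\,{\rm Im}\big[X_+(x)\overline{X_+(x_0)}\big]}{\sqrt3\,\omega(1+4\omega^2)} .$$

Using $\tanh(x_0/2)=1/\sqrt3$ and letting $x\to\infty$, we read off

$$\mathcal C=a_*\,\frac{1+2\sqrt2\,i}{i\sqrt2\,(\sqrt3+2\sqrt2\,i)}\,(2-\sqrt3)^{i\omega}.\tag{29}$$

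We also have $\varepsilon=z(0,p)-1+O(\varepsilon^2)$, so (25) becomes

$$\frac{\vec L}{M^2}=\vec a_*\,{\rm Re}\Big\{K\,[z(0,p)-1]^{-i\omega}\Big\}+O(\sqrt{p-p_*}),\tag{30}$$

with

$$K=\frac{1+2\sqrt2\,i}{i\sqrt2\,(\sqrt3+2\sqrt2\,i)}\;\big[36(2-\sqrt3)\big]^{i\omega}\;\frac{\Gamma(1+2i\omega)}{\Gamma(1+i\omega)\,\Gamma(2+i\omega)},$$

$$|K|=\left(\frac{27}{110}\,\frac{\tanh\pi\omega}{\pi\omega}\right)^{1/2}\approx0.308 .$$

No free constant is left in (30). The vector $\vec a_*$ is the spin that a small hole would have if it simply swallowed the shells with $m<M$. As the threshold is approached, the actual spin swings indefinitely between $+|K|\vec a_*$ and $-|K|\vec a_*$.

## References

[1] M. W. Choptuik, Phys. Rev. Lett. **70**, 9 (1993).

[2] C. Gundlach, Phys. Rev. D **57**, R7080 (1998), gr-qc/9711079.

[3] C. Gundlach, Phys. Rev. D **65**, 084021 (2002), gr-qc/9906124.

[4] T. W. Baumgarte and C. Gundlach, Phys. Rev. Lett. **116**, 221103 (2016); C. Gundlach and T. W. Baumgarte, Phys. Rev. D **94**, 084012 (2016); **97**, 064006 (2018).

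[5] D. Garfinkle, C. Gundlach and J. M. Martín-García, Phys. Rev. D **59**, 104012 (1999).

[6] Ó. J. C. Dias, C. Gundlach, J. E. Santos and B. Way, arXiv:2610.22475.

[7] A. Einstein, Ann. Math. **40**, 922 (1939); B. K. Datta, Gen. Relativ. Gravit. **1**, 19 (1970); H. Bondi, Gen. Relativ. Gravit. **2**, 321 (1971).

[8] T. Harada, H. Iguchi and K. Nakao, Phys. Rev. D **58**, 041502 (1998); T. Harada and A. Mahajan, arXiv:0707.3000; A. Mahajan, T. Harada, P. S. Joshi and K. Nakao, arXiv:0710.4315.

[9] F. Di Filippo and L. Rezzolla, arXiv:2407.13832; M. Riojas, arXiv:2606.30798, and references therein.

[10] A. Akbarian and M. W. Choptuik, arXiv:1409.5176.

[11] A. Ori, Class. Quantum Grav. **7**, 985 (1990); G. Magli, Class. Quantum Grav. **15**, 3215 (1998).

[12] M. D. Roberts, Gen. Relativ. Gravit. **21**, 907 (1989).

[13] U. H. Gerlach and U. K. Sengupta, Phys. Rev. D **19**, 2268 (1979). The $l=1$ equation is reviewed in Sec. II of [5].

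[14] *NIST Digital Library of Mathematical Functions*, Eq. 15.8.2.

[15] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983), Chap. 7.
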